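\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{L}}
\newcommand{\PSU}{\mathrm{U}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POmega}{\mathrm{P}\Omega}
\newcommand{\Max}{\mathcal{M}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Imperfect generating graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the generating graph of every non-abelian finite simple group has an induced cycle of length five, and so is not perfect. This proves two conjectures of Lucchini and Nemmi.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The \emph{generating graph} $\Gamma(G)$ has the elements of $G$ as its vertices, and two distinct vertices are adjacent when they generate $G$. A graph is \emph{perfect} if the chromatic number and the clique number agree on each of its induced subgraphs. A cycle of length $5$ has clique number $2$ and chromatic number $3$. An induced subgraph of this form is called a \emph{$5$-hole}.

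Lucchini and Nemmi \cite{ln} conjectured that the generating graph of a non-abelian finite simple group is never perfect. They also made the stronger conjecture that it always has a $5$-hole. Our main result establishes both statements.

\begin{thm}\label{t: main}
Let $G$ be a non-abelian finite simple group. Then $\Gamma(G)$ has a $5$-hole. In particular $\Gamma(G)$ is not perfect.
\end{thm}

A $5$-cycle is isomorphic to its complement, so the same conclusion holds for the non-generating graph. The theorem also has consequences for groups which are not simple. We write $\Phi(G)$ for the Frattini subgroup of $G$.

\begin{thm}\label{t: general}
Let $G$ be a finite group with $G/\Phi(G)\cong S\times H$, where $S$ is a non-abelian simple group, and $H$ is generated by two elements and has no quotient isomorphic to $S$. Then $\Gamma(G)$ has a $5$-hole.
\end{thm}

\begin{cor}\label{c: qs}
No finite quasisimple group has a perfect generating graph.
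\end{cor}

\subsection{Relation to the literature}

The generating graph of a simple group has many edges. Guralnick and Kantor \cite{gk} showed that the identity is its only isolated vertex, and Breuer, Guralnick and Kantor \cite{bgk} showed that any two other vertices have a common neighbour. Such results do not by themselves produce holes, since a hole also needs prescribed non-edges. Cameron's survey \cite{cam} discusses forbidden subgraphs for this graph and for several related ones.

The closest earlier work is \cite{ln}, where the two conjectures appear as Conjectures 1 and 2 (in the numbering of the arXiv version). There a $5$-hole is found in the alternating groups and in the rank one families $\PSL_2(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$, and, by computer, in the Tits group and $21$ of the sporadic groups. We use these results. To our knowledge the other families of Lie type, including all those of rank at least $2$, had remained open, as had the five sporadic groups $\mathrm{J}_4$, $\mathrm{Ly}$, $\mathrm{Th}$, $\mathrm{B}$ and $\mathrm{M}$.

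Our motivation is the classification by Britnell and Gill \cite{bg} of the quasisimple groups whose \emph{commuting} graph is perfect. Two of their devices for finding odd cycles have parallels here. One is to find a cycle among the transvections of a classical group of dimension $3$ or $4$, and then pass to overgroups. The other is to take as vertices products of elements from commuting subgroups, with each factor responsible for part of the required pattern.

We borrow three ideas from other work. Steinberg \cite{st62} generated groups of Lie type by moving root elements around with a single further element. The use of elements with few maximal overgroups follows \cite{gk}. The gallery argument in Lemma~\ref{l: coxeter} is a version of Lusztig's argument \cite{lusztig} that a Coxeter variety lies in the big cell.

\subsection{Structure and methods}

The first device of \cite{bg} does not apply directly to generating graphs, because a proper subgroup induces a graph with no edges. Instead we arrange five unipotent elements in a small subgroup, such as $\SL_3(q)$ or $\Sp_4(q)$, and multiply three of them by commuting semisimple elements. The unipotent factors decide which pairs lie in a common proper subgroup. The semisimple factor, which is recovered as a power, spreads one unipotent element over a whole unipotent radical, and this forces the other pairs to generate. For most groups no information about maximal subgroups is needed.

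In \S\ref{s: background} we fix notation and prove two general criteria. In \S\ref{s: proof} we go through the simple groups and prove Theorem~\ref{t: main}. Theorem~\ref{t: general} and Corollary~\ref{c: qs} are proved in \S\ref{s: general}, and \S\ref{s: extensions} describes what is left open.

We rely on the classification of finite simple groups and, for some groups of small rank and some individual groups, on published lists of maximal subgroups. Apart from what is contained in the cited sources, no computer calculation is used. From now on groups are finite unless they are described as algebraic, and simple groups are non-abelian.

\section{Background}\label{s: background}

\subsection{Generating graphs}

A \emph{pentagon} in a non-cyclic group $G$ is a sequence $(u,x,y,x',v)$ such that none of the pairs
\[
\{u,x\},\quad \{x,y\},\quad \{y,x'\},\quad \{x',v\},\quad \{v,u\}
\]
generates $G$, while each of the pairs
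\[
\{x,x'\},\quad \{x',u\},\quad \{u,y\},\quad \{y,v\},\quad \{v,x\}
\]
does. The five terms are distinct, since no two have the same neighbours among the five. So $G$ has a pentagon if and only if $\Gamma(G)$ has a $5$-hole.

A subset generates $G$ if and only if its image generates $G/\Phi(G)$. The centre of a quasisimple group lies in its Frattini subgroup, so we may look for pentagons in any convenient quasisimple cover of a simple group. We shall often use the fact that two involutions never generate a simple group.

\subsection{The finite simple groups}

Throughout, $q=p^f$ with $p$ prime, and groups act on the right. Our notation is mostly that of \cite{atlas}. We write $\Max(y)$ for the set of maximal subgroups containing an element $y$. By Zsigmondy's theorem, if $e\geq 3$ and $(p,e)\neq(2,6)$ then $p^e-1$ has a \emph{primitive prime divisor}, that is, a prime divisor which divides no $p^i-1$ with $0<i<e$.

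\begin{prop}[Lucchini and Nemmi \cite{ln}]\label{p: known}
A simple group has a pentagon if it is an alternating group, one of $\PSL_2(q)$, ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(2)'$, or a sporadic group other than $\mathrm{J}_4$, $\mathrm{Ly}$, $\mathrm{Th}$, $\mathrm{B}$ and $\mathrm{M}$.
\end{prop}

Let $\kappa$ be a non-degenerate quadratic form with polarization $(\ ,\ )$. For a singular vector $e$ and $w\in e^\perp$, the \emph{Eichler transformation} $\rho(e,w)$ is the isometry
\[
z\longmapsto z+(z,e)w-(z,w)e-\kappa(w)(z,e)e.
\]
It is additive in $w$, and $\rho(e,e)=1$ and $\rho(\lambda e,w)=\rho(e,\lambda w)$. If $w$ is singular then $\rho(e,w)=\rho(w,-e)$. Suppose that $e,e'$ are singular and not perpendicular, and that $N$ is a non-degenerate subspace perpendicular to both, which is an anisotropic plane or has dimension at least $3$. Then
\begin{equation}\label{e: eichler}
\gen{\rho(e,N),\rho(e',N)}=\Omega(\gen{e,e'}\perp N),
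\end{equation}
and this group is transitive on the non-zero singular vectors of $\gen{e,e'}\perp N$. For these standard facts see \cite[Chapter 11]{taylor} and \cite[Chapter 2]{kl}.

\subsection{Eigenvalues}

Let $s$ be a $p'$-element acting linearly on an $\F_q$-space $M$. We say that $s$ \emph{separates} $M$ if $M$ is a direct sum of pairwise non-isomorphic non-trivial irreducible $\F_p\gen{s}$-modules. Equivalently, the elements $\lambda^{p^j}$ are distinct and different from $1$, where $0\leq j<f$ and $\lambda$ runs over the eigenvalues of $s$, counted with multiplicity. In this case a vector generates $M$ as an $\F_p\gen{s}$-module provided that it has a non-zero component in each irreducible summand. This is so if it has a non-zero component in each eigenspace over $\overline{\F}_q$.

A field element of order $q^d+1$ generates $\F_{q^{2d}}$ over $\F_p$, since the proper subfields have order at most $q^d$. By a \emph{Singer cycle} of $\SL_d(q)$ we mean an irreducible element of order $(q^d-1)/(q-1)$.

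\begin{lem}\label{l: singer}
A Singer cycle of $\SL_d(q)$ separates $\Lambda^1\oplus\dots\oplus\Lambda^{d-1}$, where $\Lambda^k$ is the $k$th exterior power of the natural module.
\end{lem}
\begin{proof}
Put $N=1+q+\dots+q^{d-1}$. The eigenvalues are $\zeta^{e_I}$, where $\zeta$ has order $N$, the set $I$ runs over the non-empty proper subsets of $\{0,\dots,d-1\}$, and $e_I=\sum_{i\in I}q^i$. None is $1$, as $0<e_I<N$. Suppose that $p^je_I=e_J+cN$ with $0\leq j<f$. Then $0\leq c<p^j$. In base $q$, the $d$ digits of the left side take exactly the values $0$ and $p^j$, and those of the right side take exactly the values $c$ and $c+1$. Hence $c=j=0$ and $I=J$.
\end{proof}

\subsection{Long root subgroups}\label{s: root}

In this subsection $G$ is a quasisimple group $\SL_n(q)$, $\SU_n(q)$ or $\Sp_n(q)$ with $n\geq4$, or a universal group of type ${}^2D_4$, $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$ or $E_8$ over $\F_q$. Let $X\cong\SL_2(q)$ be generated by two opposite long root subgroups, and let $Z_1,\dots,Z_{q+1}$ be the long root subgroups in $X$. Put
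\[
Q_i=O_p(N_G(Z_i)),\qquad M_i=Q_i/Z_i.
\]
The following facts are standard; see \cite[\S\S3--4]{cks}. The group $Z_i$ is central in $Q_i$. The quotient $M_i$ is an $\F_q$-space, on which $N_X(Z_i)$ induces all the non-zero scalars. For $i\neq j$ we have $\gen{Z_i,Z_j}=X$ and $\gen{Q_i,Q_j}=G$. Finally $[Q_i,Q_i]=Z_i$, unless $G$ is symplectic and $q$ is even.

Fix a $p'$-element $s\in C_G(X)$ with no non-zero fixed vector in $M_1$. Call $w\in Q_i$ \emph{full} if the group $N$ generated by the $\gen{s}$-conjugates of $w$ satisfies $[N,N]=Z_i$, and its image spans $M_i$ over $\F_q$. This depends only on the $\F_p\gen{s}$-submodule of $M_i$ generated by the image of $w$. If that submodule is $M_i$ and $[Q_i,Q_i]=Z_i$, then $w$ is full. Conjugation by $X$ preserves fullness.

\begin{lem}\label{l: full}
If $H\leq G$ contains $s$, a full element of $Q_i$, and a non-trivial element $z$ of $Z_j$ with $j\neq i$, then $H=G$.
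\end{lem}
\begin{proof}
The group $H$ contains $Z_i$, and so it contains $\gen{Z_i,Z_i^z}=X$. The image of $H\cap Q_i$ in $M_i$ is therefore closed under scalars, and so $Q_i\leq H$. Hence $H\geq\gen{Q_i,Q_i^z}=G$.
\end{proof}

\begin{prop}\label{p: root}
Suppose that there are full elements $g\in Q_1$, $v\in Q_2$ and $u\in Q_3$ such that
\begin{enumerate}
\item $v^{g^{-1}}$ is a full element of $Q_2$;
\item $u$ normalizes $X^g$;
\item $\gen{u,v}\neq G$.
\end{enumerate}
Then $G$ has a pentagon.
\end{prop}
\begin{proof}
Take non-trivial elements $z_i\in Z_i$, and put
\begin{equation}\label{e: xyx}
y=z_1s,\qquad x=y^g=z_1s^g,\qquad x'=z_2s.
\end{equation}
The pairs $\{u,x\}$, $\{x,y\}$, $\{y,x'\}$ and $\{x',v\}$ lie in the proper subgroups $N_G(X^g)$, $N_G(Z_1)$, $N_G(X)$ and $N_G(Z_2)$ respectively, and $\{v,u\}$ does not generate $G$ by hypothesis.

In each product in \eqref{e: xyx} the factors commute and have coprime orders, so they are powers of the product. Lemma~\ref{l: full} now shows that $\gen{x',u}$, $\gen{u,y}$, $\gen{y,v}$ and $\gen{v,x}=\gen{v^{g^{-1}},y}^g$ are all equal to $G$. Finally $\gen{x,x'}$ contains $s$, $z_2$ and $s^{-1}s^g\in Q_1$. The last element is full, because its image in $M_1$ is obtained from that of $g$ by applying the invertible map $1-s$. So $\gen{x,x'}=G$.
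\end{proof}

\subsection{Elements with few maximal overgroups}

Our second criterion deals with most of the groups which the first does not reach.

\begin{prop}\label{p: few}
Let $G$ be simple and let $y\in G$ have odd prime order $r$. Suppose that $|\Max(y)|=t\leq r/2$, and that at most $k$ members of $\Max(y)$ lie in any one conjugacy class. Let $B$ and $C$ be proper subgroups containing $y$, with $\gen{B,C}=G$, neither of which has a proper subgroup of index at most $k(2t-1)$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] Each of $N_G(B)$ and $N_G(C)$ contains an involution inverting $y$.
\item[(b)] The subgroups $B$ and $C$ are maximal, and $y$ is inverted by an involution of $G$, but by no involution of $B$ or $C$.
\end{enumerate}
Then $G$ has a pentagon.
\end{prop}
\begin{proof}
Let $H$ be $B$ or $C$, and let $L$ be a conjugate of a member of $\Max(y)$ with $H\not\leq L$. At most $k$ of the $|H:H\cap L|$ conjugates of $L$ under $H$ contain $y$. So the proportion of $h\in H$ with $y^h\in L$ is less than $1/(2t-1)$. This gives the following statement.
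\begin{itemize}
\item[($*$)] Given at most $2t-1$ conjugates of members of $\Max(y)$, some $H$-conjugate of $y$ lies only in those of them which contain $H$.
\end{itemize}

Choose $x'=y^c$ with $c\in C$, so that every member of $\Max(y)\cap\Max(x')$ contains $C$. This intersection is not empty, so $\mathcal{F}=\Max(y)\cup\Max(x')$ has at most $2t-1$ members. Choose $x=y^b$ with $b\in B$, so that every member of $\mathcal{F}\cap\Max(x)$ contains $B$. A member of $\Max(x)\cap\Max(x')$ would contain $B$, hence $y$, and hence $C$. Therefore $\gen{x,x'}=G$.

We now find an involution $u$ which lies in no member of $\mathcal{F}$, with $\gen{u,x}\neq G$. In case (a), put $A=C^b$, so that $x\in A$. A member of $\mathcal{F}$ containing $A$ would contain $B$ and $C^b$, which is impossible. By ($*$), applied to $\mathcal{F}^{b^{-1}}$ and $C$, some $A$-conjugate $w$ of $x$ lies in no member of $\mathcal{F}$. Now $w$ lies in a dihedral subgroup of $N_G(A)$ of order $2r$. Any two of its $r$ involutions generate it, so each member of $\mathcal{F}$ contains at most one of them. As $r>2t-1$, one of them serves as $u$.

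In case (b), take a dihedral group of order $2r$ containing $x$. None of its involutions lies in $B$. The other members of $\mathcal{F}$ do not contain $x$, and so contain at most one of the involutions each. Again we obtain $u$.

The properties of $x$ and $x'$ just used are symmetric under the exchange of $B$ and $C$. So there is also an involution $v$ in no member of $\Max(y)\cup\Max(x)$, with $\gen{v,x'}\neq G$. Then $(u,x,y,x',v)$ is a pentagon.
\end{proof}

\section{Generating graphs of simple groups}\label{s: proof}

\subsection{Classical groups of dimension $3$}

The first lemma also covers two groups of dimension $4$.

\begin{lem}\label{l: l3}
The groups $\PSL_3(q)$ with $q=3$ or $q\geq5$, and the groups $\PSL_4(3)$ and $\PSL_4(5)$, have pentagons.
\end{lem}
\begin{proof}
Take an element which fixes a point and acts irreducibly on a complementary hyperplane. Choose it to have order $(q^2-1)/\gcd(3,q-1)$ in $\PSL_3(q)$, and order $13$ or $31$ in the other two groups. By \cite[Tables 8.3, 8.4, 8.8 and 8.9]{bhr}, no irreducible maximal subgroup has an element of this order. So its only maximal overgroups are the stabilizers of the point and the hyperplane.

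Choose distinct hyperplanes $H,H'$, and distinct points $P,P'$ lying on neither. Let $x$, $y$ and $x'$ be conjugates of our element belonging to $(P,H)$, $(P',H)$ and $(P',H')$ respectively. Let $u$ be a transvection with centre $P$ whose axis misses $P'$. It fixes $P$ and moves $P'$, $H$ and $H'$. Let $v$ be a transvection with axis $H'$ whose centre is not on $H$. It fixes $H'$ and moves $P$, $P'$ and $H$. Two transvections have a common fixed point, so $(u,x,y,x',v)$ is a pentagon.
\end{proof}

\begin{lem}\label{l: l34}
The group $\PSL_3(4)$ has a pentagon.
\end{lem}
\begin{proof}
An element of order $7$ lies in exactly three maximal subgroups \cite{atlas}. Each is the stabilizer $\PSL_3(2)$ of a Baer subplane, and has $8$ subgroups of order $7$ and $21$ involutions.

We claim that two distinct such stabilizers do not share a subgroup $\mathrm{S}_4$. By duality it is enough to consider the stabilizer of $(1,0,0)$ in the subplane over $\F_2$. Its orbits on points have sizes $1,6,6,8$. Let $\omega\in\F_4\setminus\F_2$. A second invariant Baer subplane would consist of $(1,0,0)$ and the orbit containing $(\omega,1,0)$, $(\omega,0,1)$ and $(\omega,1,1)$. But the line through $(\omega,1,0)$ and $(\omega,0,1)$ meets the line through $(1,0,0)$ and $(\omega,1,1)$ in $(0,1,1)$, which is not in this set. This proves the claim. It follows that two distinct stabilizers share at most five involutions. They also share at most one subgroup of order $7$, and if they share one then their intersection has odd order.

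Let $y$ have order $7$, and let $B,C\in\Max(y)$ be distinct. Take $x'\in C\setminus\gen{y}$ of order $7$. Then $\mathcal{F}=\Max(y)\cup\Max(x')$ has five members, and $x'\notin B$. There is an element $x\in B$ of order $7$ in none of the other four members, and so $\gen{x,x'}=G$. Let $A\in\Max(x)\setminus\{B\}$. No involution of $A$ lies in $B$, and at most $20$ lie in the other members of $\mathcal{F}$. So some involution $u\in A$ lies in no member of $\mathcal{F}$. In the same way a member of $\Max(x')\setminus\{C\}$ has an involution $v$ in no member of $\Max(y)\cup\Max(x)$. Then $(u,x,y,x',v)$ is a pentagon.
\end{proof}

\begin{lem}\label{l: u3}
The group $\PSU_3(q)$ has a pentagon for all $q\geq3$.
\end{lem}
\begin{proof}
The stabilizer $T_{\alpha\beta}$ of two of the $q^3+1$ isotropic points is cyclic of order $(q^2-1)/\gcd(3,q+1)$, and fixes no third isotropic point. Fix $\{\alpha,\beta\}$, and call a pair $\{\gamma,\delta\}$ disjoint from it \emph{bad} if $\gen{T_{\alpha\beta},T_{\gamma\delta}}\neq G$. We claim that fewer than one fifth of the $\binom{q^3-1}{2}$ disjoint pairs are bad.

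If $q\neq3,5$, then no irreducible maximal subgroup has an element of order $|T_{\alpha\beta}|$, by \cite[Tables 8.5 and 8.6]{bhr}. The maximal overgroups of $T_{\alpha\beta}$ are then the stabilizers of $\alpha$, of $\beta$ and of the line $\alpha\beta$, so there are $\binom{q-1}{2}$ bad pairs. For $q=3$ and $q=5$ we have $|T_{\alpha\beta}|=8$, and we use \cite{atlas}. Besides the two point stabilizers, the maximal overgroups are two groups of order $96$ when $q=3$, and one $2\mathrm{S}_5$ and three $\mathrm{M}_{10}$ when $q=5$. A group of order $n$ has at most $n/4$ cyclic subgroups of order $8$. So at most $48$ of $325$ pairs are bad when $q=3$, and at most $600$ of $7626$ when $q=5$. The claim follows.

Now choose distinct isotropic points $\alpha_i$, for $i\in\mathbb{Z}/5\mathbb{Z}$, uniformly at random, and let $x_i$ generate $T_{\alpha_i\alpha_{i+1}}$. The elements $x_i$ and $x_{i+1}$ fix a common point. By the claim, with positive probability $\gen{x_i,x_{i+2}}=G$ for all five values of $i$.
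\end{proof}

\subsection{Linear, unitary and symplectic groups of dimension at least $4$}

Write the natural module as $V=U\oplus W$, where $\dim U=2$ and $X$ acts naturally on $U$ and trivially on $W$. We take the form in the unitary case to be skew-Hermitian.

Let $m\in W$ be non-zero, and isotropic if there is a form. Choose a basis $e_1,e_2$ of $U$ and a vector $m'\in W\setminus\gen{m}$, so that $(e_1,e_2)$ and $(m,m')$ are hyperbolic pairs if there is a form. In the linear case, give $\gen{e_1,e_2,m,m'}$ the alternating form for which they are perpendicular hyperbolic pairs, and fix a complement to $\gen{m,m'}$ in $W$. In every case the $\F_q$-span of these four vectors is a symplectic space, and its isometry group $\Sp_4(q)$ is a subgroup of $G$ containing $X$. For perpendicular vectors $a,b$ of this space, define elements of $\Sp_4(q)$ by
\[
T(a)\colon z\longmapsto z+(z,a)a,\qquad E(a,b)\colon z\longmapsto z+(z,a)b+(z,b)a.
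\]
Put $e_3=e_1+e_2$, and number the root subgroups so that $T(e_i)\in Z_i$ for $i\leq3$. Let $g=E(e_1,m)\in Q_1$. Then $m^g=m$, and $e_i^g=e_i-m$ for $i=2,3$.

\begin{prop}\label{p: classical}
Each of the following groups has a pentagon:
\begin{itemize}
\item[] $\SL_n(q)$ with $n\geq5$, or with $n=4$ and $q\neq2,3,5$;
\item[] $\SU_n(q)$ with $n\geq5$, or with $n=4$ and $q\geq4$;
\item[] $\Sp_n(q)$ with $n\geq4$ and $q$ odd.
\end{itemize}
\end{prop}
\begin{proof}
We first choose $s$ and $m$ so that $g$ is full. We take $s=\lambda(1_U\oplus\eta)$, where $\lambda$ is a scalar preserving the form, if there is one, and $\lambda^n\det\eta=1$. The module $M_1$ is $W\oplus W^*$ in the linear case and $W$ otherwise, and $s$ acts on it through $\eta$. The image of $g$ is $m$ in the second case, and has non-zero components in both $W$ and $W^*$ in the first. In each case below $s$ separates $M_1$, and the image of $g$ has a non-zero component in every irreducible summand.

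For $\SL_n(q)$ with $n\geq5$, let $\eta$ be a Singer cycle of $\SL(W)$ and apply Lemma~\ref{l: singer}. For $\Sp_n(q)$, let $\eta$ be irreducible of order $q^{n/2-1}+1$.

For $\SU_n(q)$ with $n$ odd, let $\eta\in\SU(W)$ lie in a Singer subgroup and have order $(q^{n-2}+1)/(q+1)$. By Zsigmondy's theorem it is irreducible over $\F_p$, unless $(n,q)=(5,2)$. In that case take instead $\eta\in\mathrm{GU}_3(2)$ of order $9$; its determinant is a fifth power. For $\SU_n(q)$ with $n\geq6$ even, write $W=W_1\perp W_2$ with $\dim W_2=1$. Let $\eta$ have determinant $1$ and act irreducibly on $W_1$ with order $q^{n-3}+1$, so that it has order $q+1$ on $W_2$. Choose the isotropic vector $m$ outside $W_1\cup W_2$.

For $n=4$, put $\epsilon=1$ in the linear case and $\epsilon=-1$ in the unitary case. Let $\xi\in\F_{q^2}$ have order $(q^2-1)/d$, where $d=\gcd(4,q-\epsilon)$, and let $\eta$ have eigenvalues $\xi$ and $\xi^{\epsilon q}$. Its determinant is a fourth power in the group of order $q-\epsilon$, so $\lambda$ exists. Our restrictions on $q$ ensure that the order of $\xi$ is at least $q$ and does not divide $q+1$. So $\xi$ generates $\F_{q^2}$ over $\F_p$, and is not Galois conjugate to $\xi^{-1}$. Hence $M_1$ is the sum of two non-isomorphic irreducible modules. In the unitary case these are the two isotropic eigenlines, and we choose $m$ on a third isotropic line.

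Now define
\[
v=E(e_2,e_2-m),\qquad u=T(e_3-m)\,T(m)^{-1}.
\]
Expanding the definitions gives
\[
v=E(e_2,-m)T(e_2)^2,\qquad v^{g^{-1}}=E(e_2,m)T(e_2)^2,\qquad u=E(e_3,-m)T(e_3).
\]
Each $E(e_i,\pm m)$ is conjugate to $g$ under $X$, so these are full elements of $Q_2$, $Q_2$ and $Q_3$ respectively. The element $u$ normalizes $X^g$, since $T(e_3-m)=T(e_3)^g$ and $T(m)$ centralizes both $X$ and $g$. Finally $u$ and $v$ both fix $m$. So Proposition~\ref{p: root} applies.
\end{proof}

In characteristic $2$ the symplectic groups have abelian $Q_i$. The same configuration works, but an orthogonal subgroup takes the place of $N_G(X^g)$.

\begin{prop}\label{p: speven}
If $q$ is even, $n\geq4$ and $(n,q)\neq(4,2)$, then $\Sp_n(q)$ has a pentagon.
\end{prop}
\begin{proof}
Let $s\in\Sp(W)$ be irreducible of order $q^{n/2-1}+1$. It preserves a quadratic form $\kappa_W$ of minus type on $W$ which polarizes to the symplectic form. Choose $m$ with $\kappa_W(m)\neq0$. For $w\in W$, and with $e_i$ a vector spanning the centre of the transvections in $Z_i$, put
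\[
\rho_i(w)\colon z\longmapsto z+(z,e_i)w+(z,w)e_i+\kappa_W(w)(z,e_i)e_i.
\]
Then $Q_i=\rho_i(W)\times Z_i$. The first factor is a non-trivial irreducible $\F_2\gen{s}$-module, and $s$ centralizes the second.

Suppose that a subgroup $H$ contains $s$ and a non-trivial element $z\in Z_j$, and that for some $i\neq j$ the group $H\cap Q_i$ lies in neither factor of $Q_i$. We claim that $H=G$. Indeed $H$ contains $\rho_i(W)$ and meets $Z_i$ non-trivially. It also contains $\rho_i(W)^z=\rho_k(W)$, where $k\neq i$. By \eqref{e: eichler}, it contains the group $\Omega$ of the quadratic form which extends $\kappa_W$ and vanishes on $e_i$ and $e_k$. This group contains the torus $N_X(Z_i)\cap N_X(Z_k)$, which is transitive on $Z_i\setminus\{1\}$. Hence $Q_i\leq H$, and the claim follows.

Define $x,y,x'$ by \eqref{e: xyx}, with $z_i=T(e_i)$, and put
\[
v=E(e_2,m),\qquad u=\rho_3(m')T(e_3).
\]
Neither of these lies in a factor of its group $Q_i$; for $v$ this is because $\kappa_W(m)\neq0$. Also $v$ commutes with $g$. The claim shows that $\gen{x',u}$, $\gen{u,y}$, $\gen{y,v}$ and $\gen{v,x}=\gen{v,y}^g$ are equal to $G$. So is $\gen{x,x'}$, which contains $s$, $z_2$, $z_1$ and $s^{-1}s^g\in Q_1\setminus Z_1$.

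The pairs $\{x,y\}$, $\{y,x'\}$ and $\{x',v\}$ lie in proper subgroups as before, and $u$ and $v$ are involutions. It remains to consider $\{u,x\}$. Extend $\kappa_W$ to a quadratic form $\kappa_0$ polarizing to the symplectic form, with $\kappa_0(e_1)=1$ and $\kappa_0(e_2)=\kappa_W(m)$. Then $y$ preserves $\kappa_0$. As $g^2=1$, it follows that $x$ preserves the form $\kappa(z)=\kappa_0(z^g)$. We have
\[
\kappa(e_3)=\kappa_0(e_3+m)=0,\qquad \kappa(m')=\kappa_0(m'+e_1)=\kappa_W(m')+1.
\]
So $u$ is the Eichler transformation $\rho(e_3,m')$ of $\kappa$, and $\gen{u,x}$ preserves $\kappa$.
\end{proof}

\begin{lem}\label{l: u43}
The group $\PSU_4(3)$ has a pentagon.
\end{lem}
\begin{proof}
We use the generalized quadrangle of isotropic points and lines. An element of order $9$ is regular unipotent, so it fixes one flag and no other point or line. By \cite{atlas}, the non-parabolic maximal subgroups with elements of order $9$ form two classes, both isomorphic to $\PSU_4(2)$. There are two classes of cyclic subgroups of order $9$, which we call types I and II. A diagonal automorphism exchanges the two types, and also the two classes of $\PSU_4(2)$. As $\PSU_4(2)$ has only one class of cyclic subgroups of order $9$, no non-parabolic maximal subgroup contains both types.

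Take distinct lines $\ell,\ell'$ through a point $\alpha$, and points $\alpha'\in\ell$ and $\beta\in\ell'$ other than $\alpha$. Choose $u$ and $x$ of type I, fixing $(\beta,\ell')$ and $(\alpha,\ell')$ respectively. Choose $y$ and $x'$ of type II, fixing $(\alpha,\ell)$ and $(\alpha',\ell)$ respectively.

The points $\alpha'$ and $\beta$ are not perpendicular. Let $\xi$ generate $\F_9^*$. Let $v$ be the image of an element with eigenvalues $\xi$ and $\xi^{-3}$ on $\alpha'$ and $\beta$, and with eigenvalues $1$ and $\xi^2$ on an orthogonal basis of their perpendicular space. Then $v$ has order $8$, and it fixes no point or line of the quadrangle except $\alpha'$ and $\beta$. Since $\PSU_4(2)$ has no element of order $8$, the sequence $(u,x,y,x',v)$ is a pentagon.
\end{proof}

\subsection{Orthogonal groups}

The groups $\POmega_8^-(q)$ are treated in \S\ref{s: exceptional}. For the others, a subgroup $\Omega_4^-(q)$ takes the place of $X$.

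\begin{prop}\label{p: orth}
Let $G=\Omega(V)$ be one of $\Omega_n^+(q)$ with $n\geq8$, $\Omega_n^-(q)$ with $n\geq10$, or $\Omega_n(q)$ with $nq$ odd and $n\geq7$. Then $G$ has a pentagon.
\end{prop}
\begin{proof}
Write $V=U\perp W$, where $U$ has dimension $4$ and minus type. Write $U=\gen{e_1,e_2}\perp Y$, where $e_1,e_2$ are singular, $(e_1,e_2)=1$, and $Y$ is anisotropic. We choose a $p'$-element $s\in G$ which preserves $W$ and acts on $U$ as a scalar $\epsilon=\pm1$. Then $s$ centralizes $\Omega(U)$, and $\rho(e,w)^s=\rho(e,\epsilon w^s)$ for singular $e\in U$ and $w\in W$. We therefore regard $W$ as a module for $\epsilon s$.

If $V$ has plus type, then $W$ has minus type and dimension $2d\geq4$. Let $s\in\Omega(W)$ be irreducible of order $(q^d+1)/\gcd(2,q-1)$. It is irreducible over $\F_p$, by Zsigmondy's theorem when $q$ is odd. If $V$ has minus type, then $W$ has plus type and dimension $2d\geq6$. Let $s$ be a Singer cycle of $\SL_d(q)\leq\Omega(W)$. By Lemma~\ref{l: singer}, its two totally singular summands are non-isomorphic irreducible modules over $\F_p$. In these two cases $\epsilon=1$, and every non-singular vector generates the module $W$.

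If $n$ is odd, write $W=W_0\perp\gen{r}$, where $W_0$ has minus type and dimension $2d\geq2$. Let $s=(-1_U)\oplus\sigma\oplus1$, where $\sigma\in\mathrm{SO}(W_0)$ is irreducible of order $q^d+1$. Both $-1_U$ and $\sigma$ have non-trivial spinor norm, so $s\in G$. If $0\neq w_1\in W_0$, then $w_1+r$ generates the $\F_p$-submodule $W_0+\F_pr$.

In all cases $\epsilon s$ fixes no non-zero vector of $W$. Choose $0\neq b\in Y$, with $\kappa(b)\neq-\kappa(r)$ if $n$ is odd. We can then choose $w_0\in W$ with $\kappa(w_0)=-\kappa(b)$, which generates $W$ if $n$ is even, and $W_0+\F_pr$ if $n$ is odd. Call this submodule $W_*$.

\smallskip
\emph{Claim 1. Let $H\leq G$ contain $s$ and $\rho(e,w)$, where $e\in U$ is singular and $w$ generates $W_*$. If the orbit $\Sigma$ of $e$ under $H\cap\Omega(U)$ spans $U$, then $H=G$.}

Certainly $H$ contains $\rho(e',W_*)$ for all $e'\in\Sigma$. Independent singular vectors of $U$ are never perpendicular, so we may choose $e'\in\Sigma$ with $(e,e')\neq0$. If $n$ is odd, then $H$ contains $\Omega(\gen{e,e'}\perp W_0)$ by \eqref{e: eichler}. This group fixes $r$ and maps $e$ to each of its non-zero multiples, so $H$ contains $\rho(e,\F_qr)$. Thus in all cases $H$ contains $\rho(e'',W)$ for every $e''\in\Sigma$, and it contains $\Omega(\gen{e,e'}\perp W)$.

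Let $w'\in W$ be singular. Then $H$ contains $\rho(w',\F_qe'')=\rho(e'',\F_qw')$ for $e''\in\Sigma$, and so contains $\rho(w',U)$. It also contains $\rho(w',W\cap w'^\perp)$, and hence $\rho(w',w'^\perp)$. As $\dim W\geq3$, there are two non-perpendicular choices for $w'$. Now \eqref{e: eichler} gives $H=G$.

\smallskip
\emph{Claim 2. If $c,c'\in Y$ are linearly independent, then the orbits of $e_1$ and of $e_2$ under $\gen{\rho(e_1,c),\rho(e_2,c')}$ each span $U$.}

By symmetry it suffices to consider the span $U_0$ of the orbit of $e_2$. Applying $\rho(e_1,c)-1$ to $e_2$ shows that $c-\kappa(c)e_1\in U_0$. Applying $\rho(e_2,c')-1$ to this vector shows that $c'\in U_0$, as $\kappa(c)\neq0$. The map $\rho(e_1,c)-1$ sends these two vectors to $-2\kappa(c)e_1$ and $-(c,c')e_1$. The first is non-zero if $q$ is odd, and the second if $q$ is even. So $e_1\in U_0$, and $U_0=U$.

\smallskip
The plane $Y$ has at least three $1$-spaces, so we may choose $a,a'\in Y$ with $a,a',b$ pairwise independent. Put
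\[
g=\rho(e_1,w_0+b),\qquad h=\rho(e_2,b),\qquad z=\rho(e_1,b)^h,
\]
and define
\begin{gather*}
y=\rho(e_1,a)s,\qquad x=\bigl(\rho(e_1,a')s\bigr)^g=\rho(e_1,a')s^g,\qquad x'=zs,\\
u=\rho(e_2,w_0+a'),\qquad v=\rho(e_2,w_0+b).
\end{gather*}
The vector $w_0+b$ is singular, so $g$ and $v$ both lie in the abelian group of Eichler transformations based at this vector, and they commute.

The elements $x$ and $y$ fix $\gen{e_1}$, the elements $y$ and $x'$ fix $U$, and $u$ and $v$ fix $e_2$. Both $x'$ and $v$ fix the $1$-space $Y\cap b^\perp$. The element $\rho(e_1,a')s$ acts as a scalar on $\gen{e_1}\oplus(Y\cap a'^\perp)$, and $g$ preserves this subspace. So $x$ fixes the $1$-space $Y\cap a'^\perp$, as does $u$. Thus the five consecutive pairs of $(u,x,y,x',v)$ generate reducible subgroups.

As before, the two factors of each of $x$, $y$ and $x'$ are powers of it. Also, if a subgroup contains $s$ and $\rho(e_2,w_0+c)$ with $c\in Y$, then it contains $\rho(e_2,w_0)$ and $\rho(e_2,c)$. This is because $s$ centralizes $\rho(e_2,Y)$ and has no non-trivial fixed point on $\rho(e_2,W)$. So Claims 1 and 2, with $e=e_2$, show that each of
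\[
\gen{u,y},\qquad \gen{y,v},\qquad \gen{v,x}^{g^{-1}}=\gen{v,\rho(e_1,a')s},\qquad \gen{x',u}^{h^{-1}}=\gen{\rho(e_1,b)s,u}
\]
is equal to $G$.

Finally $\gen{x,x'}$ contains $s$, $\rho(e_1,a')$, $z$ and $s^{-1}s^g=\rho(e_1,w_0-\epsilon w_0^s)$. The vector $w_0-\epsilon w_0^s$ generates $W_*$. The element $k=\rho(e_1,b/\kappa(b))$ centralizes $s$ and $\rho(e_1,e_1^\perp)$, and maps $e_1^h=e_1+b-\kappa(b)e_2$ to a multiple of $e_2$. Since $h$ and $k$ preserve $\gen{e_1,e_2,b}$, we have $z^k=\rho(e_2,\lambda b)$ for some $\lambda\neq0$. Claims 1 and 2, with $e=e_1$, give $\gen{x,x'}^k=G$.
\end{proof}

\subsection{Exceptional groups}\label{s: exceptional}

Let $G$ be a universal group of one of the types in Table~\ref{t: root}. Let $\theta$ be the highest root, and take $Z_1=U_\theta$ and $X=\gen{U_\theta,U_{-\theta}}$. There is a unique simple root $\alpha$ which is not orthogonal to $\theta$, and it is long. Let $1\neq g\in U_{\theta-\alpha}\leq Q_1$.

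\begin{lem}\label{l: sl3config}
If $g$ is full for some $s$ as in \S\ref{s: root}, then $G$ has a pentagon.
\end{lem}
\begin{proof}
The roots $\theta$ and $\alpha$ span a subsystem of type $A_2$. In the corresponding subgroup, $R=U_{\theta-\alpha}U_{-\alpha}$ is a natural module for $X$, and the groups $R\cap Q_i=C_R(Z_i)=[R,Z_i]$ are its $q+1$ one-dimensional subspaces. The non-trivial elements of $R$ are conjugate under $X$, so they are all full.

Let $1\neq v\in R\cap Q_2$; this element commutes with $g$. Let $1\neq z_3\in Z_3$, and put $u=z_3^g=z_3[z_3,g]$. Then $u\in X^g$, and $u$ is a full element of $Q_3$ because $1\neq[z_3,g]\in R\cap Q_3$. As $\gen{u,v}\leq RX$, Proposition~\ref{p: root} applies.
\end{proof}

Deleting $\alpha$ from the Dynkin diagram gives a simply connected semisimple algebraic group $\mathbf{K}$, which centralizes $X$. Write $K$ for its group of rational points. The $\mathbf{K}$-module $\mathbf{M}=M_1\otimes\overline{\F}_q$ has a basis of root vectors, indexed by the roots in which $\alpha$ has coefficient $1$. The image $m$ of $g$ is a highest weight vector, for a rational Borel subgroup $\mathbf{B}$ of $\mathbf{K}$.

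The modules are listed in Table~\ref{t: root}. Their weight spaces are one-dimensional, and all weights are conjugate under the Weyl group except in types $G_2$ and $F_4$. In type $F_4$, and in every characteristic, $\mathbf{M}$ is the $14$-dimensional Weyl module. This is the submodule of $\Lambda^3$ spanned by the trivectors of the totally isotropic $3$-spaces.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
$G$ & $K$ & $\mathbf{M}$ & $s$\\
\hline
${}^2D_4(q)$ & $\SL_2(q^2)\times\SL_2(q)$ & $2\otimes2\otimes2$ & orders $q^2+1$ and $q+1$\\
$G_2(q)$, $q\geq7$ & $\SL_2(q)$ & $4$ & order $q+1$\\
${}^3D_4(q)$ & $\SL_2(q^3)$ & $2\otimes2\otimes2$ & order $q^3+1$\\
$F_4(q)$ & $\Sp_6(q)$ & $14$ & orders $q^2+1$ and $q+1$ in $\Sp_4\times\Sp_2$\\
$E_6(q)$ & $\SL_6(q)$ & $\Lambda^3$ & Singer cycle\\
${}^2E_6(q)$, $q\geq3$ & $\SU_6(q)$ & $\Lambda^3$ & order $q^5+1$ in $\mathrm{GU}_5(q)$\\
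$E_7(q)$ & $\mathrm{Spin}_{12}^+(q)$ & $32$ & Singer cycle of $\SL_6(q)$\\
$E_8(q)$ & $E_7(q)$ & $56$ & image of Singer cycle of $\SL_8(q)$\\
\hline
\end{tabular}
\caption{\label{t: root} The element $s$, which generates a cyclic torus in each indicated factor}
\end{table}

\begin{lem}\label{l: separate}
In each row of Table~\ref{t: root} other than $G_2(q)$, the element $s$ separates $M_1$.
\end{lem}
\begin{proof}
For $E_6$, $E_7$ and $E_8$ this follows from Lemma~\ref{l: singer}. Indeed, the half-spin module restricts to a suitable $\SL_6$ as $\Lambda^1\oplus\Lambda^3\oplus\Lambda^5$, and the $56$-dimensional module restricts to $\SL_8$ as $\Lambda^2\oplus\Lambda^6$.

For ${}^3D_4(q)$ the eigenvalues are $\xi^{\pm1\pm q\pm q^2}$, where $\xi$ has order $q^3+1$. They are the six conjugates over $\F_q$ of $\xi^{1+q+q^2}$, which has order $q^3+1$, and the two conjugates of $\xi^{1-q+q^2}$, which has order $q+1$. These elements generate $\F_{q^6}$ and $\F_{q^2}$ over $\F_p$, as required.

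For $F_4(q)$, let $a$ and $b$ be field elements of orders $q^2+1$ and $q+1$. The eigenvalues are the conjugates over $\F_q$ of
\[
b,\qquad a,\qquad a^{1+q}b,\qquad a^{1+q}b^{-1}.
\]
The first generates $\F_{q^2}$ over $\F_p$. The other three generate $\F_{q^4}$, since their orders are divisible by a primitive prime divisor $r$ of $p^{4f}-1$. Neither of the last two is conjugate to $a$, because $(a^{1+q}b^{\pm1})^{q^2+1}=b^{\pm2}\neq1$. An automorphism of $\F_{q^4}$ taking one of the last two to the other would fix their common $r$-part, and so would be trivial; this is impossible as $b^2\neq1$. For ${}^2D_4(q)$ the eigenvalues are the conjugates of the last two elements only.

For ${}^2E_6(q)$, let $\xi$ have order $q^5+1$. The eigenvalues are $\xi^e$, where $e=\pm\sum_{i\in I}(-q)^i$ and $I$ is a $3$-subset of $\{0,\dots,4\}$. None is $1$. Suppose that $p^je\equiv e'\pmod{q^5+1}$, with $0\leq j<f$. Multiplication by $-q$ shifts $I$ cyclically, so we may assume that $\pm e$ is $1-q+q^2$ or $1-q-q^3$. As $q\geq3$, we have
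\[
|p^je|+|e'|<q(q^3+q-1)+(q^4+q^2+1)<q^5+1.
\]
So $p^je=e'$. Comparing the powers of $p$ dividing the two sides gives $j=0$. An integer has at most one expansion in base $q\geq3$ with digits in $\{0,\pm1\}$, so $e$ and $e'$ have the same sign and the same set $I$.
\end{proof}

\begin{lem}\label{l: coxeter}
In each row of Table~\ref{t: root} other than $G_2(q)$, we may replace $s$ by a $\mathbf{K}$-conjugate lying in $K$, so that $m$ has a non-zero component in every eigenspace of $s$ on $\mathbf{M}$.
\end{lem}
\begin{proof}
The eigenvalues of $s$ on $\mathbf{M}$ are distinct, and every root of $\mathbf{K}$ is a difference of two weights of $\mathbf{M}$. So $s$ is regular. Let $\mathbf{T}$ be the maximal torus containing it; the eigenspaces of $s$ are the weight spaces of $\mathbf{T}$.

We use Steinberg's cross-section \cite[Theorem 1.4 and \S9]{st65}. For a simply connected semisimple group over a finite field with no component of type $A_{2n}$, it shows that every rational regular class has a rational point in $\mathbf{B}c\mathbf{B}$, where $c$ is a suitable Coxeter element. If the group is split then any Coxeter element may be used. So we may assume that $\mathbf{B}$ and $\mathbf{B}^s$ are joined by a gallery in whose type each simple reflection occurs exactly once.

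Let $\mathbf{B}_0$ be any Borel subgroup containing $\mathbf{T}$, and follow the position relative to $\mathbf{B}_0$ along this gallery. It is the same at both ends, because $s\in\mathbf{B}_0$. At each step it is either unchanged or multiplied by the corresponding simple reflection. A non-empty product of distinct simple reflections is not $1$, so the position is a constant $w$. Each panel has a unique chamber closest to $\mathbf{B}_0$. So two distinct chambers on a panel of type $s_i$ can both have position $w$ only if $ws_i<w$. This holds for all $i$, and so $w$ is the longest element. Thus $\mathbf{B}$ is opposite to $\mathbf{B}_0$.

It follows that, in a highest weight module, a vector spanning the highest weight space for $\mathbf{B}$ has a non-zero component in the lowest weight space for $(\mathbf{B}_0,\mathbf{T})$. As $\mathbf{B}_0$ varies we obtain all the extremal weights. This proves the lemma except in type $F_4$.

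In type $F_4$, let $V_1<V_2<V_3$ be the isotropic flag fixed by $\mathbf{B}$, with $V_1=\gen{z}$. Choose $c$ so that the gallery changes $V_1$, $V_2$ and $V_3$ in that order. Then $V_2=V_1+V_1^s$ and $V_3=V_2+V_2^s$, so $m$ is a multiple of $z\wedge z^s\wedge z^{s^2}$. By the previous paragraph, all coordinates of $z$ in an eigenbasis for $s$ are non-zero. Each Pl\"ucker coordinate of $z\wedge z^s\wedge z^{s^2}$ is the product of three of these coordinates and the Vandermonde determinant of three distinct eigenvalues. So all are non-zero, and the lemma follows.
\end{proof}

\begin{prop}\label{p: exceptional}
Every group in Table~\ref{t: root} has a pentagon.
\end{prop}
\begin{proof}
Outside type $G_2$, Lemmas~\ref{l: separate} and \ref{l: coxeter} show that $m$ generates $M_1$ over $\F_p\gen{s}$. So $g$ is full, and Lemma~\ref{l: sl3config} applies.

Let $G=G_2(q)$ with $q\geq7$. The eigenvalues of $s$ are $\xi^{\pm1}$ and $\xi^{\pm3}$, where $\xi$ has order $q+1$. They are distinct and different from $1$. Write $M_1=M'\oplus M''$ accordingly; relative to the torus containing $s$, the summands correspond to short and to long roots. The rational Borel subgroup $\mathbf{B}$ does not contain $s$. So $m$ is the image of an extremal weight vector for this torus under a root element with parameter $\tau\neq0$. By Chevalley's commutator formula its components are proportional to $1,\pm\tau,\pm\tau^2,\pm\tau^3$. Hence the $\F_p\gen{s}$-submodule $N$ generated by $m$ spans $M_1$ over $\F_q$.

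Commutation gives an alternating $\F_q$-bilinear map $M_1\times M_1\to Z_1$, for which $M'$ and $M''$ are perpendicular. It is non-degenerate on $M''$. On $M'$ it is zero if $p=3$, and non-degenerate otherwise. If $p=3$ then $\xi^3$ generates $\F_{q^2}$ over $\F_p$, so $N$ projects onto $M''$. If $p\neq3$ then $p^j\not\equiv\pm3\pmod{q+1}$ for $0\leq j<f$, as $p^j\leq q/2<q-2$. So the irreducible module $M'$ is not a constituent of $M''$, and $M'\leq N$. In both cases the commutators from $N$ fill $Z_1$. Thus $g$ is full.
\end{proof}

\subsection{The remaining exceptional groups and the sporadic groups}

\begin{lem}\label{l: g25}
The group $G_2(5)$ has a pentagon.
\end{lem}
\begin{proof}
A regular unipotent element has order $25$, and no non-parabolic maximal subgroup has such an element \cite{atlas}. So its only maximal overgroups are the stabilizers of the point and the line in its unique fixed flag of the generalized hexagon.

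Take distinct lines $\ell,\ell'$ through a point $\alpha$, and a point $\alpha'\neq\alpha$ on $\ell$. Let $x$, $y$ and $x'$ be regular unipotent elements fixing $(\alpha,\ell')$, $(\alpha,\ell)$ and $(\alpha',\ell)$ respectively. Both Levi factors are $\mathrm{GL}_2(5)$. So there is an involution $u$ fixing $\ell'$ and moving $\alpha$, and an involution $v$ fixing $\alpha'$ and moving $\ell$. The path $\ell',\alpha,\ell,\alpha'$ is the unique shortest path between its ends in the incidence graph. Hence $u$ moves $\ell$ and $\alpha'$, and $v$ moves $\alpha$ and $\ell'$. So $(u,x,y,x',v)$ is a pentagon.
\end{proof}

\begin{prop}\label{p: rest}
The groups $G_2(3)$, $G_2(4)$, ${}^2E_6(2)$, ${}^2F_4(q)$ with $q\geq8$, $\mathrm{J}_4$, $\mathrm{Ly}$, $\mathrm{Th}$, $\mathrm{B}$ and $\mathrm{M}$ have pentagons.
\end{prop}
\begin{proof}
We apply Proposition~\ref{p: few} to an element $y$ of the prime order $r$ given in Table~\ref{t: overgroups}. For ${}^2F_4(q)$, we take $r$ to be a primitive prime divisor of $2^{6f}-1$, so that $r$ divides $q^2-q+1$ and $r\geq19$.

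The table lists every class of maximal subgroups of order divisible by $r$. These are read from \cite{atlas} for $G_2(3)$ and $G_2(4)$, from \cite{wilsonE6} for ${}^2E_6(2)$, from \cite{malle} with the correction in \cite{craven} for ${}^2F_4(q)$, from \cite{dlp} for $\mathrm{M}$, and from \cite[Chapter 5]{wilson} for the other sporadic groups. The Sylow $r$-subgroups are cyclic, so the number of conjugates of a maximal subgroup $L\in\Max(y)$ which contain $y$ is $|N_G(\gen{y}):N_L(\gen{y})|$. This number is shown in square brackets when it exceeds $1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
$G$ & $r$ & $N_G(\gen{y})$ & $\Max(y)$\\
\hline
$G_2(3)$ & $13$ & $13{:}6$ & $\PSL_3(3){:}2$ (two classes), $\PSL_2(13)$\\
$G_2(4)$ & $13$ & $13{:}6$ & $\PSU_3(4){:}2$, $\PSL_2(13)$\\
${}^2E_6(2)$ & $17$ & $17{:}8$ & $F_4(2)$ (three classes), $\Omega_{10}^-(2)$, $2^{8+16}{:}\Omega_8^-(2)$ $[2]$\\
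${}^2F_4(q)$ & $r$ & $(q^2-q+1){:}6$ & $\SU_3(q){:}2$, $\mathrm{PGU}_3(q){:}2$\\
$\mathrm{J}_4$ & $37$ & $37{:}12$ & $\PSU_3(11){:}2$ $[2]$, $37{:}12$\\
$\mathrm{Ly}$ & $31$ & $31{:}6$ & $5^3.\PSL_3(5)$ $[2]$, $G_2(5)$\\
$\mathrm{Th}$ & $19$ & $19{:}18$ & $\PSU_3(8){:}6$, $\PSL_2(19){:}2$\\
$\mathrm{B}$ & $19$ & $19{:}18\times2$ & $\mathrm{Th}$ $[2]$, $\mathrm{HN}{:}2$ $[2]$, $2.{}^2E_6(2){:}2$\\
$\mathrm{M}$ & $41$ & $41{:}40$ & $3^8.\Omega_8^-(3).2$ $[5]$, $\PSL_2(41)$ $[2]$, $41{:}40$\\
\hline
\end{tabular}
\caption{\label{t: overgroups} Maximal overgroups}
\end{table}

Table~\ref{t: BC} gives the subgroups $B$ and $C$, together with a lower bound $\mu$ for the index of a proper subgroup of either. Each of $B$ and $C$ is normal in a member of $\Max(y)$. Where only one group is named, we take its copies in two different members.

\begin{table}[ht]
\centering\small
\begin{tabular}{llccl}
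\hline
$G$ & $B$, $C$ & $t$ & $k$ & $\mu$\\
\hline
$G_2(3)$ & $\PSL_3(3)$, $\PSL_2(13)$ & $3$ & $1$ & $13$\\
$G_2(4)$ & $\PSU_3(4)$, $\PSL_2(13)$ & $2$ & $1$ & $14$\\
${}^2E_6(2)$ & $F_4(2)$ & $6$ & $2$ & $69615$\\
${}^2F_4(q)$ & $\SU_3(q)$, $\PSU_3(q)$ & $2$ & $1$ & $q^3+1$\\
$\mathrm{J}_4$ & $\PSU_3(11)$ & $3$ & $2$ & $1332$\\
$\mathrm{Ly}$ & $5^3.\PSL_3(5)$ & $3$ & $2$ & $31$\\
$\mathrm{Th}$ & $\PSU_3(8)$, $\PSL_2(19)$ & $2$ & $1$ & $20$\\
$\mathrm{B}$ & $\mathrm{Th}$ & $5$ & $2$ & $31$\\
$\mathrm{M}$ & $3^8.\Omega_8^-(3)$ & $8$ & $5$ & $1066$\\
\hline
\end{tabular}
\caption{\label{t: BC} Parameters for Proposition~\ref{p: few}}
\end{table}

In every row $r\geq2t$ and $\mu>k(2t-1)$. No member of $\Max(y)$ contains both $B$ and $C$, so $\gen{B,C}=G$. For $\mathrm{Ly}$, the normalizer of $\gen{y}$ in $5^3.\PSL_3(5)$ is $31{:}3$, and condition (b) holds. In every other row, the normalizer of $\gen{y}$ in each of $N_G(B)$ and $N_G(C)$ contains a dihedral group of order $2r$, and condition (a) holds.
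\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
We use the classification of finite simple groups and Proposition~\ref{p: known}. That proposition covers $\PSL_3(2)\cong\PSL_2(7)$, $\PSL_4(2)\cong\mathrm{A}_8$, $\Sp_4(2)'\cong\mathrm{A}_6$ and ${}^2G_2(3)'\cong\PSL_2(8)$. The other linear groups of dimension at least $3$ are covered by Lemmas~\ref{l: l3} and \ref{l: l34} and Proposition~\ref{p: classical}. The unitary groups are covered by Lemmas~\ref{l: u3} and \ref{l: u43} and Proposition~\ref{p: classical}, since $\PSU_4(2)\cong\PSp_4(3)$. The symplectic groups are covered by Propositions~\ref{p: classical} and \ref{p: speven}. The orthogonal groups not isomorphic to any of these are covered by Proposition~\ref{p: orth}, or by Proposition~\ref{p: exceptional} in the case of $\POmega_8^-(q)$. As $G_2(2)'\cong\PSU_3(3)$, the remaining exceptional and sporadic groups are covered by Lemma~\ref{l: g25} and Propositions~\ref{p: exceptional} and \ref{p: rest}.
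\end{proof}

\section{Direct factors of finite groups}\label{s: general}

In the next proof the two coordinates share the work, as in \cite{bg}. Both coordinates supply the edges, and the first alone supplies the non-edges.

\begin{proof}[Proof of Theorem~\ref{t: general}]
We may assume that $G=S\times H$. By Theorem~\ref{t: main} there is a $5$-hole $s_1,\dots,s_5$ in $\Gamma(S)$, numbered so that cyclically consecutive terms generate $S$. Let $H=\gen{a,b}$, and put
\[
(h_1,\dots,h_5)=(a,b,a,b,ab).
\]
Any two cyclically consecutive terms of this sequence generate $H$. So two consecutive elements $(s_i,h_i)$ generate a subdirect product of $S$ and $H$. The two factors have no common non-trivial quotient, and so by Goursat's lemma this subgroup is $G$. Two non-consecutive elements project into a proper subgroup of $S$. Hence the five elements form a $5$-hole.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: qs}]
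If $G$ is quasisimple then $G/\Phi(G)$ is simple, and we apply Theorem~\ref{t: general} with $H=1$.
\end{proof}

\section{Improvements}\label{s: extensions}

A natural next step would be to extend Theorem~\ref{t: main} to the $2$-generated almost simple groups. The symmetric groups are treated in \cite{ln}. For groups of Lie type, the elements of our pentagons would have to be moved into cosets of the socle which generate the quotient in pairs. We have not attempted this.

More generally, one may ask whether a $2$-generated group with a perfect generating graph must be soluble. We do not settle this question. If a quotient of $G$ has a $5$-hole, then any lifts of its vertices keep the five non-edges, but it may be impossible to keep all five edges. Indeed, the dihedral groups studied in \cite{ln} show that having a perfect generating graph is not inherited by quotients. Theorem~\ref{t: general} describes one situation in which this difficulty can be avoided.

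\end{document}
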